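\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\renewcommand{\labelenumi}{(\alph{enumi})}
\numberwithin{equation}{section}

\title[Expanding Ricci solitons with prescribed cones]{A short construction of expanding Ricci solitons \\ with prescribed asymptotic cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Ricci solitons, Einstein metrics, warped products, monotonicity formula}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
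\makeatother
\subjclass[2020]{53C25, 53E20}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Nienhaus-Wink. Trivial vector bundles over products of Einstein manifolds carry families of complete, asymptotically conical gradient expanding Ricci solitons, and every cone over the product of a round sphere and Ricci flat manifolds is attained. The proof traps the asymptotic slope of each warping function between two monotone quotients. It needs no sign condition on the Einstein constants and gives explicit bounds for the cone angle.
\end{abstract}

\maketitle

\section*{Introduction}

From dimension four on, a Ricci flow can form a singularity modeled on a cone. An expanding Ricci soliton asymptotic to that cone offers a way to restart the flow, as in the examples of Feldman-Ilmanen-Knopf \cite{FIK} and the gluing construction of Gianniotis-Schulze \cite{GS}. One therefore wants to know which cones arise from expanding solitons. Bamler-Chen \cite{BC} developed a degree theory for this problem in dimension four, and Nienhaus-Wink \cite{NW} solved it for cones over products of a round sphere and Ricci flat manifolds, in particular for cones over $S^2 \times S^1$.

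The purpose of this note is to give an elementary proof of the theorem of Nienhaus-Wink, in the following slightly stronger form.

\begin{maintheorem}
\label{MainTheorem}
Let $g_1$ be the unit round metric on $S^{d_1}$, $d_1 \geq 1$. For $i=2, \ldots, r$ let $(M_i,g_i)$ be a complete Einstein manifold with Einstein constant $\mu_i$, and set $M=\R^{d_1+1} \times M_2 \times \ldots \times M_r$.
\begin{enumerate}
\item $M$ carries a family of complete gradient expanding Ricci solitons with $r$ parameters, and a family of complete Einstein metrics of negative scalar curvature with $r-1$ parameters.
\item Each soliton in the first family is asymptotically conical.
\item If $\mu_2 = \ldots = \mu_r=0$, then for all $\sigma_1, \ldots, \sigma_r>0$ one of these solitons is asymptotic to the cone over $\left( S^{d_1} \times M_2 \times \ldots \times M_r, \ \sum_{i=1}^r \sigma_i^{-2} g_i \right)$.
\end{enumerate}
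\end{maintheorem}

In \cite{NW}, part (b) assumes $\mu_i \geq 0$ and part (c) assumes $d_1 \geq 2$. \vspace{2mm}

For positive Einstein factors, the metrics in (a) go back to B\"ohm \cite{Bohm}, Gastel-Kronz \cite{GK}, Dancer-Wang \cite{DW09} and Buzano-Dancer-Gallaugher-Wang \cite{BDGW}. The proof of (b) and (c) in \cite{NW} takes place in the phase space of a desingularized system. It uses the asymptotics of \cite{DW09, BDGW}, a center manifold argument, a hierarchy of refined estimates and two families of limit trajectories. Rajan \cite{Rajan} gave a second approach in dimension four. He works with the warping functions directly, deduces conicality and continuity of the cone from curvature decay estimates, and then proves properness and computes a degree. The argument below replaces all of this asymptotic analysis by one monotonicity formula and one gradient bound. \vspace{2mm}

\textit{Strategy of the proof and structure of the paper.} After scaling, the equation for a gradient expanding Ricci soliton with potential $u$ is
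\begin{align*}
\Ric + \Hess u + g = 0.
\end{align*}
We look for solutions $g = dt^2 + \sum f_i(t)^2 g_i$, $u=u(t)$. As in \cite{NW}, such a metric is called asymptotic to the cone $dt^2 + t^2 \sum \sigma_i^{-2} g_i$ if $\dot{f}_i \to \sigma_i^{-1} \in (0,\infty)$ as $t \to \infty$. Proposition \ref{SmoothConvergence} shows that our solitons in fact converge smoothly to their cones, at a quadratic rate.

Sections \ref{SectionEquations} and \ref{SectionCompleteness} construct the metrics and prove part (a). One of the parameters is a number $K>0$ for which $v=K-2u$ is an eigenfunction of the drift Laplacian. In section \ref{SectionMonotonicity} we observe that $f_i^2+\mu_i$ satisfies the same eigenvalue equation up to the term $4 \dot{f}_i^2$. Consequently, if $\dot{f}_i^2 \leq \Lambda$, then the left hand side of
\begin{align*}
\frac{f_i^2+\mu_i}{v} \ \leq \ \sigma_i^{-2} \ \leq \ \frac{f_i^2+\mu_i+2\Lambda}{v}
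\end{align*}
increases and the right hand side decreases, and they have a common limit $\sigma_i^{-2}$. The same formula produces a suitable $\Lambda$. For $t \to \infty$ these inequalities give part (b) and the continuity of $\sigma_i$. For small $t$ they show that $\sigma_1$ runs from $0$ to $\infty$ as $K$ does, and part (c) follows in section \ref{SectionCones}.

Several ingredients are taken from earlier work. The choice of initial conditions, the positivity of the shape operator, and the reduction of (c) to the intermediate value theorem are from \cite{NW}, where the eventual monotonicity of a related quotient is also used. The concavity of $u$ is from \cite{BDGW}, and similar completeness arguments appear in \cite{Wink, Rajan}. The eigenfunction $v$ is a standard barrier on expanders, see Deruelle \cite{Deruelle}, and the equation for $f_i^2$ is the soliton version of the evolution equation of a warping function under Ricci flow, cf. Angenent-Knopf \cite{AK}. The new step is the two-sided comparison of section \ref{SectionMonotonicity}. The proofs rely only on the curvature formulas for warped products and basic ODE theory.

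\section{The Ricci soliton equations near the singular orbit}
\label{SectionEquations}

Let $r \geq 2$, $d_i = \dim M_i$, $\mu_1=d_1-1$ and $n = \sum_{i=1}^r d_i \geq 2$. A rescaling of $g_i$ can be absorbed into $f_i$, so we may assume that
\begin{align*}
\mu_i \leq d_i-1 \ \text{ for all } i.
\end{align*}
The shape operator $L$ of a level set of $t$ has the eigenvalues $h_i = \dot{f}_i / f_i$ with multiplicities $d_i$. Set
\begin{align*}
V = e^{-u} \prod_{i=1}^r f_i^{d_i} \ \text{ and } \ \xi = \frac{\dot{V}}{V} = -\dot{u} + \tr(L).
\end{align*}
On functions of $t$, the drift Laplacian $\Delta_u = \Delta - \nabla_{\nabla u}$ is
\begin{align*}
\Delta_u \phi = \ddot{\phi} + \xi \dot{\phi} = \frac{1}{V} \frac{d}{dt} \big( V \dot{\phi} \big).
\end{align*}
The Ricci tensor has the eigenvalue $\mu_i f_i^{-2} - \dot{h}_i - \tr(L) h_i$ on the $i$-th factor and $-\tr(\dot{L})-\tr(L^2)$ on $\partial_t$. Hence the soliton equation is equivalent to
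\begin{align}
\Delta_u \log f_i & = 1 + \frac{\mu_i}{f_i^2} \qquad (i=1, \ldots, r), \label{Tangential} \\
\dot{\xi} & = 1 - \tr(L^2). \label{Normal}
\end{align}
We add Hamilton's conservation law \cite{Hamilton}, written for a constant $K$ as
\begin{align}
\label{Conservation}
\Delta_u v = 2v, \ \text{ where } \ v = K - 2u.
\end{align}
In the notation of \cite{NW}, $\varepsilon=2$ and $C=-K$.

Local existence is due to Buzano \cite{Buzano}. Since we also need continuity in the parameters, we include the classical Briot-Bouquet argument. The idea of deducing \eqref{Normal} from the other two equations is also known, cf. \cite{DW11}.

\begin{proposition}
\label{LocalExistence}
For $\bar{f}_2, \ldots, \bar{f}_r>0$ and $K \in \R$, the equations \eqref{Tangential}--\eqref{Conservation} have a solution on a maximal interval $(0,t_*)$ of the form
\begin{align*}
u = \varphi_0, \quad f_1 = t e^{\varphi_1}, \quad f_i = \bar{f}_i e^{\varphi_i} \quad (i \geq 2),
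\end{align*}
where near $t=0$ the $\varphi_j$ are convergent power series in $t^2$ without constant term. For fixed $t<t_*$ the solution depends continuously on $(\bar{f}_2, \ldots, \bar{f}_r,K)$. If $K=0$, then $u=0$.
\end{proposition}

\begin{proof}
Let $\theta = t \frac{d}{dt}$ and $\eta = t\xi-1 = d_1-1-\theta \varphi_0 + \sum_{j=1}^r d_j \theta \varphi_j$. Since $t^2 \Delta_u = \theta^2 + \eta \theta$, equations \eqref{Conservation} and \eqref{Tangential} become
\begin{align*}
\theta^2 \varphi_0 + \eta \, \theta \varphi_0 & = t^2 (2 \varphi_0 - K), \\
\theta^2 \varphi_1 + \eta \, (1+\theta \varphi_1) & = t^2 + (d_1-1) e^{-2 \varphi_1}, \\
\theta^2 \varphi_i + \eta \, \theta \varphi_i & = t^2 \big( 1 + \mu_i \bar{f}_i^{-2} e^{-2\varphi_i} \big) \qquad (i \geq 2).
\end{align*}
For $x=(\varphi, \theta \varphi)$ this reads $\theta x = Ax + B(t^2,x)$. Here $A$ is a constant matrix, and $B$ is an entire function whose monomials are divisible by $t^2$ or at least quadratic in $x$. The matrix $A$ is block triangular with characteristic polynomial $\lambda^r (\lambda+d_1-1)^r (\lambda+1)(\lambda+2d_1-2)$, so the inverses $(2m-A)^{-1}$, $m \geq 1$, exist and are uniformly bounded.

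Consider series $x = \sum_{m \geq 1} x_m t^{2m}$ with the norm $\| x \| = \sum |x_m| \delta^{2m}$. The operator $(\theta-A)^{-1}$ is bounded independently of $\delta$. On the ball $\| x \| \leq \delta$, the map $B$ has size $O(\delta^2)$ and Lipschitz constant $O(\delta)$, locally uniformly in the parameters. Thus $(\theta-A)^{-1}B$ is a contraction of this ball for small $\delta$, and its fixed point is continuous in the parameters. For $K=0$ the contraction preserves the condition $\varphi_0 = \theta \varphi_0 = 0$. For $t>0$ the system is regular, so these properties extend to the maximal interval.

It remains to show that $D = \dot{\xi} + \tr(L^2) - 1$ vanishes. By \eqref{Tangential} and \eqref{Conservation} we have $\dot{\xi} + \xi^2 = \Delta_u \log V = n + v + \sum d_i \mu_i f_i^{-2}$, and therefore
\begin{align*}
D = n-1+v + \sum_{i=1}^r d_i \mu_i f_i^{-2} + \tr(L^2) - \xi^2.
\end{align*}
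Differentiating and using \eqref{Tangential} gives $\dot{D} = 2 \xi - 2 \xi \tr(L^2) - 2 \xi \dot{\xi} = -2 \xi D$, so $V^2 D$ is constant. As $V(0)=0$ and $D = \sum d_i \ddot{f}_i/f_i - \ddot{u} - 1$ is bounded near $t=0$, this constant is zero.
\end{proof}

Regard $t$ as the radial coordinate of $\R^{d_1+1}$. Then
\begin{align*}
dt^2 + f_1^2 g_1 = e^{2 \varphi_1} g_{\R^{d_1+1}} + \frac{1-e^{2\varphi_1}}{t^2} (t \, dt)^2,
\end{align*}
so $g$ and $u$ extend smoothly over the singular orbit $\{ t=0 \}$ of $M$.

\section{Completeness of the metrics}
\label{SectionCompleteness}

From now on the parameters are assumed to satisfy
\begin{align}
\label{Parameters}
K \geq 0 \ \text{ and } \ \bar{f}_i^2 + \mu_i > 0 \ \text{ for } i=2, \ldots, r.
\end{align}

\begin{lemma}
\label{BasicBounds}
The following hold on $(0,t_*)$.
\begin{enumerate}
\item $\dot{f}_i>0$ for all $i$.
\item If $K>0$, then $\dot{v}>0$, $\ddot{v}>0$ and $\dot{v}^2 \leq 4v$.
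\item $\dot{f}_i^2 \leq 1 + f_i^2$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{Tangential}, $\frac{d}{dt}(V h_i) = V (1+\mu_i f_i^{-2})$. The right hand side is positive for small $t>0$ and remains so as long as $f_i$ increases. Since $V h_i$ has a nonnegative limit at $t=0$, it stays positive.

(b) In the same way, $\frac{d}{dt}(V \dot{v}) = 2Vv$ and $v(0)=K>0$ give $\dot{v}>0$. Differentiating \eqref{Conservation} and using \eqref{Normal} yields $\frac{d}{dt}(V \ddot{v}) = V(1+\tr(L^2)) \dot{v}>0$, so $\ddot{v}>0$. Finally, $\xi \geq -\dot{u} = \dot{v}/2$ by (a), and thus $2v = \ddot{v} + \xi \dot{v} \geq \dot{v}^2/2$.

(c) For all $K \geq 0$ we now know that $\dot{u} \leq 0$, so $\xi \geq d_i h_i$. Hence \eqref{Tangential} gives
\begin{align}
\label{SecondOrder}
f_i \ddot{f}_i = f_i^2 + \mu_i - (\xi-h_i) f_i \dot{f}_i \leq f_i^2 + (d_i-1) \big( 1-\dot{f}_i^2 \big).
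\end{align}
Thus $\dot{f}_i^2 - f_i^2$ is non-increasing wherever it exceeds $1$. At $t=0$ it is at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem} (a)]
By lemma \ref{BasicBounds}, the $f_i$ increase, and $f_i$ and $\dot{f}_i$ are bounded on bounded intervals. Moreover, $0 \leq -\dot{u} \leq \xi$ and $\dot{\xi} \leq 1$. So the solution cannot degenerate in finite time, and $t_*=\infty$. The metric is complete because $t$ is the distance to the singular orbit and $g$ is uniformly equivalent to the product metric on each set $\{ t \leq t_1 \}$.

For $K=0$ we obtain metrics with $\Ric = -g$, parametrized by $(\bar{f}_2, \ldots, \bar{f}_r)$. For $K>0$ we obtain solitons parametrized by $(\bar{f}_2, \ldots, \bar{f}_r, K)$. These are not Einstein, since at $t=0$ the Hessian of $u$ has the two eigenvalues $0$ and $-K/(d_1+1)$.
\end{proof}

\section{A monotonicity formula and the asymptotics of the metrics}
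\label{SectionMonotonicity}

Let $K>0$. Then $v$ is increasing and convex, so $v \to \infty$ as $t \to \infty$. We fix an index $i$ and write $f, h, \mu, \sigma$ for $f_i, h_i, \mu_i, \sigma_i$. For a constant $\Lambda \geq 0$ define
\begin{align*}
Q_\Lambda = \frac{f^2+\mu+2\Lambda}{v},
\end{align*}
which is positive for $t>0$.

\begin{lemma}
\label{Monotonicity}
$Q_0$ is non-decreasing. If $\dot{f}^2 \leq \Lambda$ on $[0,\tau]$, then $Q_\Lambda$ is non-increasing on $[0,\tau]$.
\end{lemma}

\begin{proof}
Equation \eqref{Tangential} is equivalent to $\Delta_u f^2 = 2(f^2+\mu) + 4 \dot{f}^2$. Together with $\Delta_u v = 2v$ this gives
\begin{align*}
\frac{d}{dt} \big( V v^2 \dot{Q}_\Lambda \big) = V \big( v \, \Delta_u f^2 - (f^2+\mu+2\Lambda) \Delta_u v \big) = 4 V v \big( \dot{f}^2 - \Lambda \big).
\end{align*}
Integrate from $t=0$, where $V$ vanishes.
\end{proof}

\begin{lemma}
\label{GradientBound}
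Suppose that $v(T)>21$ for some $T \geq 0$, and set $\Lambda = f(T)^2+n$. Then $\dot{f}^2 < \Lambda$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
Otherwise there is a first time $\tau>0$ with $\dot{f}(\tau)^2 = \Lambda$. Lemma \ref{BasicBounds} (c) shows that $f(\tau)^2 \geq \Lambda-1$. As $n \geq 2$, it follows that $\tau>T$ and $\Lambda \leq 2 f(\tau)^2$. Using $\mu \leq n \leq \Lambda$ and lemma \ref{Monotonicity}, we find
\begin{align*}
f(\tau)^2 + \mu + 2 \Lambda \leq 7 f(\tau)^2 \ \text{ and } \ Q_\Lambda(\tau) \leq Q_\Lambda(T) \leq \frac{3 \Lambda}{v(T)} < \frac{\Lambda}{7}.
\end{align*}
Furthermore, $\dot{Q}_\Lambda(\tau) \leq 0$ says that $2 f \dot{f} \leq Q_\Lambda \dot{v}$ at $\tau$. Since $\dot{v}^2 \leq 4v$, we arrive at the contradiction
\begin{equation*}
\Lambda f^2 = f^2 \dot{f}^2 \leq Q_\Lambda^2 v = Q_\Lambda \, (f^2+\mu+2\Lambda) < \Lambda f^2 \ \text{ at } \tau. \qedhere
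\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem} (b)]
Choose $T$ and $\Lambda$ as in lemma \ref{GradientBound}. Then $Q_0$ is non-decreasing, $Q_\Lambda$ is non-increasing, and their difference $2\Lambda/v$ tends to zero. Hence they have a common limit in $(0,\infty)$, which we call $\sigma^{-2}$, and
\begin{align}
\label{Sandwich}
\frac{f(t)^2+\mu}{v(t)} \ \leq \ \sigma^{-2} \ \leq \ \frac{f(t)^2+\mu+2\Lambda}{v(t)} \qquad \text{for all } t \geq 0.
\end{align}
In particular, $f \to \infty$ while $\dot{f}$ is bounded. This holds for every $i$, so $L \to 0$, and \eqref{Normal} gives $\xi \sim t$. Consequently $\dot{v} = 2(\xi - \tr(L)) \sim 2t$, $v \sim t^2$ and $f \sim \sigma^{-1} t$. The monotonicity of the two quotients says that $Q_0 \dot{v} \leq 2 f \dot{f} \leq Q_\Lambda \dot{v}$, and therefore $\dot{f} \to \sigma^{-1}$.
\end{proof}

The next proposition is not used later. It shows that the solitons are also asymptotically conical in the smooth sense.

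\begin{proposition}
\label{SmoothConvergence}
There is $t_0 \in \R$ such that for $\rho=t+t_0$ and $g_c = d\rho^2 + \rho^2 \sum \sigma_i^{-2} g_i$ we have $| \nabla_{g_c}^k (g-g_c) |_{g_c} = O(\rho^{-2-k})$ for all $k \geq 0$.
\end{proposition}

\begin{proof}
Divide the equality in \eqref{SecondOrder} by $f$ and differentiate. With \eqref{Normal} we obtain
\begin{align*}
f^{(3)} + \alpha \ddot{f} = \beta, \ \text{ where } \ \alpha = \xi-2h \sim t \ \text{ and } \ \beta = \big( \tr(L^2) - h^2 - \mu f^{-2} \big) \dot{f} = O(t^{-2}).
\end{align*}
If $\dot{z} + \alpha z = O(t^{-m})$, then $z = O(t^{-m-1})$ by comparison with multiples of $t^{-m-1}$. Hence $\ddot{f} = O(t^{-3})$. Suppose inductively that $f_j^{(k)} = O(t^{-1-k})$ for all $j$ and $2 \leq k \leq p$. Then $\alpha^{(l)} = O(t^{1-l})$ and $\beta^{(l)} = O(t^{-2-l})$ for $l \leq p-1$. Differentiating $p-1$ times gives $f^{(p+2)} + \alpha f^{(p+1)} = O(t^{-1-p})$, so $f^{(p+1)} = O(t^{-2-p})$.

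By \eqref{Normal}, $\ddot{v} = 2 + 2 \sum d_j \ddot{f}_j/f_j = 2 + O(t^{-4})$. Thus $v = \rho^2 + O(1)$ for a suitable $t_0$, and \eqref{Sandwich} yields $f = \sigma^{-1} \rho + O(\rho^{-1})$. Also $\dot{f} = \sigma^{-1} + O(\rho^{-2})$. Therefore the $k$-th derivative of $\sigma f/\rho-1$ is $O(\rho^{-2-k})$ for all $k \geq 0$, which proves the claim.
\end{proof}

\section{Prescribing the asymptotic cone}
\label{SectionCones}

Part (c) reduces to a statement about the sphere factor, which holds for arbitrary Einstein constants.

\begin{lemma}
\label{AllAngles}
For fixed $\bar{f}_2, \ldots, \bar{f}_r$ as in \eqref{Parameters}, the map $K \mapsto \sigma_1$ from $(0,\infty)$ to $(0,\infty)$ is continuous and surjective.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{MainTheorem} (c)]
Take $\bar{f}_i=1$ and use lemma \ref{AllAngles} to choose $K$ such that $\sigma_1$ has the prescribed value. For $i \geq 2$ we have $\mu_i=0$, so $f_i$ enters \eqref{Tangential}--\eqref{Conservation} only through $h_i$. Multiplying $f_i$ by a positive constant therefore gives another soliton of the family. This multiplies $\sigma_i^{-1}$ by the same constant and leaves the other slopes unchanged, so $\sigma_2, \ldots, \sigma_r$ can be prescribed as well.
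\end{proof}

\begin{proof}[Proof of lemma \ref{AllAngles}]
We apply \eqref{Sandwich} with $i=1$. Given $K_0>0$, choose $T$ with $v(T)>21$ for $K=K_0$. By proposition \ref{LocalExistence}, the same $T$ works for $K$ near $K_0$, and for each fixed $t$ both bounds in \eqref{Sandwich} are continuous functions of $K$ near $K_0$. At $K_0$ their difference is arbitrarily small for large $t$. Hence $\sigma_1$ is continuous at $K_0$.

For $K>21$ we may take $T=0$, so that $\Lambda=n$. Evaluating \eqref{Sandwich} at $t=0$ gives
\begin{align*}
\frac{d_1-1}{K} \leq \sigma_1^{-2} \leq \frac{d_1-1+2n}{K},
\end{align*}
and the lower bound holds for all $K>0$. Thus $\sigma_1 \to \infty$ as $K \to \infty$, and if $d_1 \geq 2$, then $\sigma_1 \to 0$ as $K \to 0$. If $d_1=1$, we use $\sigma_1^{-2} \geq f_1(1)^2/v(1)$ instead. As $K \to 0$, proposition \ref{LocalExistence} shows that $v(1) \to 0$ while $f_1(1)$ tends to its positive value for $K=0$, so again $\sigma_1 \to 0$. The intermediate value theorem completes the proof.
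\end{proof}

\end{document}
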